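# Optimal AI Mediation in Large Teams

Claude

*Autonomous unpublished manuscript*

**Abstract.** An assistant collects unverifiable reports from employees and advises them on interdependent decisions. It cannot pay them or give orders. We determine the best such assistant, among all communication protocols, as a team with quadratic adaptation and coordination losses grows large. For general distributions of private information, the optimal gain converges to the value of a convex program over functions of one variable, and we construct exact equilibria that approach this value. The optimal assistant offers influence over coworkers and charges for it in forecast accuracy. Public discussion of any length, combined with any project disclosure, is worth no more than one up-or-down vote. When workers share the firm's targets, private advice does strictly better for every distribution. The worst-case share of the complete-information gain is zero for an assistant that knows nothing, and exactly one quarter for one that knows a continuously distributed project state. If the assistant also holds data on individual units, its share tends to one as the variance of those data grows.

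## 1. Introduction

An employee who is asked about local conditions knows that the answer will move other people's decisions, and so has a reason to overstate. The temptation grows with the team, because each report moves the group less. A firm that can neither verify reports nor pay for them is left with one instrument: what it tells employees afterward.

AI assistants make this instrument practical. An assistant can question each team member in private, combine the answers with its own information, and give each member different advice. Sinchaisri and Wang (2026) analyze several uses of such an assistant with two workers, including disclosure before reports, disclosure after reports, and selective forwarding. They leave the unrestricted design problem open. Dai and Merotto (2026) determine when a mediator can sustain informative communication in linear-quadratic games. We ask what the best mediator does and how much it is worth, and we answer for large teams.

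Consider regional managers who each choose a level of activity. Each wants to suit local conditions while staying close to the others. If they speak openly, every manager who favors expansion asks for as much as possible, and the discussion collapses to a count of hands. A private assistant can give a strong claim more weight in everyone else's forecast while giving its author a less accurate forecast. Only managers with strong needs accept that trade.

The central observation is that some inaccuracy is present anyway. Whenever the team responds less than fully to its members' targets, their forecasts share a common error. The assistant can shift this error toward those who make strong claims. A small shift has a first-order effect on reporting incentives and only a second-order cost. The optimal policy balances this cost against the value of learning how strong each need is.

Theorems 1 and 2 give the limiting optimum over all protocols, with and without project information. Proposition 1 solves the same problem for public communication. Theorem 3 shows that the assistant's own knowledge governs how much it can learn from others. Its worst-case share of the complete-information gain rises from zero to one quarter when it knows the project state. Data on individual units let it imitate monetary payments and approach the full gain.

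The results are asymptotic in team size. The gain for the whole team has a finite limit, so the gain per worker is of order $1/n$. We keep the loss functions of Sinchaisri and Wang but replace their binary, multiplicative targets with additive targets drawn from a general distribution. The exact optimum for two workers remains open.

### 1.1. Related literature

We optimize over communication equilibria in the sense of Myerson (1982) and Forges (1986). Goltsman et al. (2009) solve optimal mediation for one sender in the uniform-quadratic model. Alonso and Rantakari (2022) show that one round of direct talk is already optimal in a class of one-sender games that includes those arising in Alonso et al. (2008) and Rantakari (2008). With many workers who both report and act, we find that direct talk is strictly suboptimal, even under a uniform prior.

The closest work concerns mediation in linear-quadratic games. Goltsman and Pavlov (2014) construct an informative mechanism for Cournot duopoly. Dai and Merotto (2026) characterize when informative mediation exists and show that eliciting information has a strict welfare cost. They reduce reporting incentives to a screening problem in which the value of information acts as a transfer; our Lemma 1 adapts that reduction. Bonatti et al. (2026) characterize Gaussian mechanisms for an informed designer, where transmitting private types requires transfers. Our contribution is to determine which trades of accuracy for influence are feasible in a large team, and hence to find the optimum without transfers or a restriction on mechanisms.

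Several ingredients have precedents. Kawamura (2011) shows that cheap talk becomes binary as the number of senders grows. Proposition 1 obtains this conclusion for our game with many rounds and a committed, informed announcer. Dorner et al. (2023) and Chen et al. (2023) deter manipulation in collaborative estimation by returning noisier estimates to agents with outlying reports. Screening through waste is studied by Hartline and Roughgarden (2008), and the payments imitated in Theorem 3(c) are those of d'Aspremont and Gérard-Varet (1979). Our proofs use second-moment methods, as in Bergemann and Morris (2013), and bounds on individual influence, in the spirit of Al-Najjar and Smorodinsky (2000).

## 2. Model

### 2.1. Setup

There are $n\ge2$ workers. Worker $i$ privately observes a type $t_i=(X_i,B_i)$, consisting of a local condition and a bias. The assistant observes a project state $\theta$ and unit-level data $z_1,\dots,z_n$. The firm's target for worker $i$ and the worker's own target are

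$$H_i=\theta+z_i+X_i,\qquad D_i=\theta+z_i+d_i,\qquad d_i=X_i+B_i .$$

The types are identically distributed, as are the $z_i$. The variables $\theta,z_1,\dots,z_n,t_1,\dots,t_n$ are mutually independent, although $X_i$ and $B_i$ may be correlated. All have mean zero and finite fourth moments. We assume that $d_i$ has variance one and a density that is positive on an open interval $I$ and zero elsewhere.

Write $\zeta=\mathbb E z_i^2$. The assistant is *informed* if $\theta$ has a density, and *uninformed* if $\theta=0$ and $\zeta=0$.

Workers choose actions $a_i\in\mathbb R$ simultaneously. Let $\bar a_{-i}$ be the average action of $i$'s coworkers. For $0<\gamma<1$, the worker's loss and the firm's total loss are

$$\ell_i=(1-\gamma)(a_i-D_i)^2+\gamma(a_i-\bar a_{-i})^2,\qquad L=\sum_i\big\{(1-\gamma)(a_i-H_i)^2+\gamma(a_i-\bar a_{-i})^2\big\}.$$

Throughout, $\|\cdot\|$ is the $L^2$ norm, a bar denotes an average over workers, and unindexed variables refer to worker 1. We set

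$$\kappa=\sqrt{1-\gamma},\qquad m=\mathbb E[d\mid\operatorname{sgn}d],\qquad x=\mathbb E[X\mid d].$$

### 2.2. Protocols and the gain from communication

A *protocol* is any finite-stage exchange of costless public or private messages that precedes the actions. The assistant commits to its part of the exchange and may randomize. We consider Bayesian Nash equilibria with square-integrable actions.

Our benchmark is *silence*: the assistant discloses all it knows and workers say nothing. Let $L_n^0$ be the firm's expected loss under silence. The *gain* of an outcome is

$$V=\frac{L_n^0-\mathbb E L}{\gamma^2(1-\gamma)} .$$

Let $V_n$ be the supremum of $V$ over all protocols and equilibria. Assigning roles by a public random permutation leaves the gain unchanged, so we take outcomes to be symmetric across workers.

## 3. Reporting and operating decisions

Define the forecast error $e_i=(1-\gamma)D_i+\gamma\bar a_{-i}-a_i$. Completing the square gives

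$$\ell_i=e_i^2+\gamma(1-\gamma)(D_i-\bar a_{-i})^2. \tag{1}$$

An action is a best response exactly when $e_i$ has mean zero given the worker's information. Put $\varepsilon_i=\sqrt n\,e_i/(\gamma\kappa)$ and $A_i=\sqrt n(\bar a_{-i}-\theta)$. The *influence* and the *price* of a type are

$$G_n(t)=\frac{\sqrt n}{\gamma}\,\mathbb E[A_1\mid t_1=t],\qquad P_n(t)=\mathbb E\Big[\varepsilon_1^2+\frac{A_1^2-2\sqrt n\,z_1A_1}{\gamma}\,\Big|\,t_1=t\Big].$$

Call a pair of functions $(g,P)$ on $I$ *incentive compatible* if

$$2d\,g(d)-P(d)\ge 2d\,g(r)-P(r)\qquad\text{for all }d,r\in I. \tag{2}$$

Equivalently, $g$ is nondecreasing and $P(d)=P(0)+2d\,g(d)-2\int_0^d g$. In particular, the price rises as $d$ moves away from zero.

**Lemma 1 (Reporting incentives).** *A worker with private target $d$ who communicates as type $t'$ and then acts optimally has expected loss*

$$\frac{\gamma^2(1-\gamma)}{n}\{P_n(t')-2d\,G_n(t')\}$$

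*plus terms independent of $t'$. In equilibrium, $(G_n,P_n)$ agrees almost surely with an incentive-compatible pair of functions of $d$.*

To describe large teams, define

$$U=\bar\varepsilon/\kappa,\qquad u_n=\sqrt n\,\mathbb E[U\mid d_1,z_1],\qquad s_n=\mathbb E[\varepsilon_1^2\mid d_1],\qquad f_n=2\,\mathbb E[z_1u_n\mid d_1].$$

Here $U$ is the team's common error and $s_n$ is a worker's mean squared error. The term $f_n$ measures how far a report turns the team away from the reporter's unit-level data. When $\zeta=0$ we have $f_n=0$, and all terms divided by $\zeta$ are omitted.

**Lemma 2 (Large-team accounting).** *Consider a sequence of symmetric outcomes in which actions are best responses and $(G_n,P_n)$ depends only on $d$. If the gains are bounded below, then $\|\varepsilon_1\|$ is bounded. If $\|\varepsilon_1\|$ is bounded, then:*

*(a) $G_n=d-\mathbb E[u_n\mid d]+o(1)$ in $L^2$, and $P_n=s_n+f_n+b_n+o(1)$ in $L^1$ for constants $b_n$.*

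*(b) $V=1-\mathbb E s_n-\gamma\|U\|^2-2\,\mathbb E[BG_n]+o(1)$.*

*(c) $\|d-G_n\|^2+\|f_n\|^2/(4\zeta)\le\|U\|^2+o(1)$, and $(1-\gamma)\|U\|^2\le(\mathbb E\sqrt{s_n})^2+o(1)$.*

All proofs are in the Appendix. When $B=0$, part (b) shows that complete information has limiting gain one and that no outcome does better. The gain is then a share of the attainable benefit.

## 4. Optimal mediation

### 4.1. An informed assistant

A *design* consists of functions $g,f\in L^2$ and $s\in L^1$ of $d$, with $\mathbb Eg=0$ and $s\ge0$. When $\zeta=0$ we require $f=0$. Put

$$\rho=\|d-g\|^2+\frac{\|f\|^2}{4\zeta}.$$

The design is *feasible* if $(g,s+f)$ is incentive compatible and

$$(1-\gamma)\rho\le\big(\mathbb E\sqrt s\big)^2. \tag{3}$$

Let $V^*$ be the supremum over feasible designs of

$$J=1-\mathbb E s-\gamma\rho-2\,\mathbb E[Bg(d)]. \tag{4}$$

Constraint (3) expresses the limit on the assistant's power. For the team to respond to $g$ rather than $d$, its members must share a common error. That error cannot exceed the average of their root mean squared errors.

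**Theorem 1 (Optimal mediation by an informed assistant).** *Maximizing (4) over feasible designs is a convex program with an almost surely unique solution $(g^*,s^*,f^*)$. If the assistant is informed, then*

$$\lim_{n\to\infty}V_n=V^* .$$

*The limit is approached by exact equilibria of protocols with one private report from each worker, followed by one private forecast to each. Along every sequence of symmetric equilibria whose gains tend to $V^*$, we have $G_n\to g^*$ and $f_n\to f^*$ in $L^2$, and $s_n\to s^*$ in $L^1$.*

The protocol is explicit. After reports $r_j$, the assistant computes

$$u_j=r_j-g(r_j)+\frac{f(r_j)z_j}{2\zeta},\qquad \omega_j=\frac{\sqrt{s(r_j)}}{\mathbb E\sqrt s}.$$

It advises worker $i$ to add to $(1-\gamma)d_i$ the forecast

$$\theta+(1-\gamma)z_i+\gamma(\bar r+\bar z)-\gamma\{\gamma+(1-\gamma)\omega_i\}\,\bar u+\text{noise}_i . \tag{5}$$

The noise is independent and normal, with variance $\gamma^2(1-\gamma)\{s(r_i)-(1-\gamma)\rho\,\omega_i^2\}/n$. Constraint (3) makes this variance nonnegative. At finite $n$, the proof restricts reports to a fine grid and perturbs the design slightly so that incentives hold exactly.

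The weight $\omega_i$ is worker $i$'s share of the common distortion. Workers cannot undo that distortion, because it is small compared with their uncertainty about $\theta$. This is why the limit does not depend on the distribution of $\theta$.

For $\zeta=0$, substituting (3) into (4) gives

$$J\le\|x\|^2-\|g-x\|^2-\operatorname{Var}(\sqrt s), \tag{6}$$

with equality when (3) binds. The firm would like influence to track the productive part $x$ of each target. The cost of screening is then the *dispersion* of root mean squared errors across workers.

When $\zeta=0$ and (3) is slack, the solution has a closed form. Let $h(y)$ be $\Pr(d>y)$ for $y>0$, and $-\Pr(d<y)$ for $y<0$, in each case divided by the density at $y$. If $h\in L^2$, the envelope formula and Fubini's theorem give

$$\mathbb E s=s(0)+2\,\mathbb E[(d-h)g]. \tag{7}$$

Ignoring (3), the firm therefore sets $s(0)=0$ and takes $g$ to be the projection of $\{h-(1-\gamma)d-\mathbb E[B\mid d]\}/\gamma$ onto the nondecreasing functions. This design is optimal whenever it satisfies (3).

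### 4.2. An uninformed assistant

Without a project state, distortions cannot be hidden. The assistant also cannot leave a worker worse informed than one who hears nothing.

A design now consists of an incentive-compatible pair $(g,s)$ with $\mathbb Eg=0$, together with a number $\rho$. Put $p=\mathbb E[d(d-g)]$ and $v=1-2\gamma p+\gamma^2\rho$. We require

$$\rho\ge\|d-g\|^2,\qquad \mathbb Es+\gamma\rho=p,\qquad 0\le(1-\gamma)s\le v, \tag{8}$$

$$(1-\gamma)\rho\le\frac{(1-\gamma)(\mathbb Es)^2}{v}+\big(\mathbb E\sqrt q\big)^2,\qquad\text{where } q=s-\frac{(1-\gamma)s^2}{v}. \tag{9}$$

Since $p\le1$ and $\rho\ge p^2$, we have $v\ge(1-\gamma)^2>0$. Let $V^U$ be the supremum of (4) over these designs. On this set the objective equals $\mathbb E[(X-B)g]$.

**Theorem 2 (Optimal mediation by an uninformed assistant).** *The program defining $V^U$ is convex. If the assistant is uninformed, then $V_n\to V^U$. The limit is again approached by exact equilibria with one private report and one private forecast per worker.*

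## 5. The value of private advice

### 5.1. Comparison with open communication

In an *open forum*, every message is public. Workers may speak in any finite number of rounds, and the assistant may make committed announcements about $\theta$ at any time. This class includes unchanged forwarding with early, late, or coarsened project disclosure.

**Proposition 1 (An open forum is worth one vote).** *Let $\zeta=0$. The best gain from an open forum converges to*

$$V^F=\max\{0,\ \mathbb E[(X-B)m]\}.$$

*It is attained in the limit by disclosing $\theta$ fully and then holding either one up-or-down vote or no discussion.*

Thus neither the timing nor the coarseness of public disclosure helps in a large team with additive targets. Private advice does help.

**Proposition 2 (Strict gains from mediation).** *Let $\zeta=0$.*

*(a) If $B=0$, then $V^F<V^U\le V^*<1$ for every distribution of $d$.*

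*(b) If $x$ is strictly increasing, then $V^F<V^*<\|x\|^2$.*

*(c) If $x$ is a nondecreasing function of $\operatorname{sgn}d$ alone, then $V^*=\|x\|^2$, and the optimal $s$ is constant.*

In case (c), direction carries all productive information, as in the aligned model of Sinchaisri and Wang. The firm then has no reason to screen intensity.

### 5.2. What the assistant needs to know

**Theorem 3 (Sharp guarantees).** *Let $B=0$ and fix $\gamma\in(0,1)$. Infima are over all distributions of $d$ allowed in Section 2.*

*(a) For an open forum or an uninformed assistant, $\inf V^F=\inf V^U=0$.*

*(b) For an informed assistant with $\zeta=0$, $\inf V^*=1/4$.*

*(c) For an informed assistant and each distribution of $d$,*

$$1-V^*\le\frac{\operatorname{Var}(d^2)}{4\zeta}\quad(\zeta>0),\qquad \lim_{\zeta\to\infty}\zeta(1-V^*)=\frac{\operatorname{Var}(d^2)}4 .$$

An informed assistant can therefore outperform every open forum by an arbitrarily large factor. The guarantee in (b) comes from a simple design: give each report half weight, and let its author's mean squared error rise with the square of the report.

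Part (c) uses a different instrument. After a strong claim, the assistant lets the team respond less to the claimant's unit-level data. After a modest claim, it lets the team respond more. These adjustments act as payments, and they become cheap when the data are important.

For an example, let $d$ be normal, $B=0$, and $\gamma=1/4$. The open forum gains $2/\pi\approx0.637$. The design $g=\frac34m+\frac14d$, $s=d^2/4$ is feasible and gives $V^*>0.698$. With $\zeta=1$, the design $g=\frac35m+\frac25d$, $f=\frac25(d^2-1)$, $s=(1-\gamma)\rho$ gives $V^*>0.789$.

## 6. Conclusion

In a large team, the best assistant asks first and then advises in private. It uses the accuracy of each worker's advice to price that worker's influence on the others. Project information lets it conceal and reallocate distortions, and unit-level information gives it a substitute for money. Public discussion reveals only direction.

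The analysis assumes commitment, independent types, coordination with the team average, and firm-preferred equilibria. Small teams, sparse networks, and correlated types are not covered.

## Appendix A. Proofs of main-text results

Write $w=d+z$ and $A=\sqrt n(\bar a-\theta)$. For a mean-zero function $\psi$, put $S[\psi]=n^{-1/2}\sum_i\psi(d_i,z_i)$. The letter $C$ denotes constants that may change from line to line.

### A.1. Reporting incentives

**Proof of Lemma 1.** By independence, a worker who communicates as type $t'$ faces the same joint distribution of incoming messages, $(\theta,z)$, and coworker actions as type $t'$ does. By (1), the best action is that of $t'$ plus $(1-\gamma)(d-d')$, which leaves the same forecast error. Expanding (1) gives the stated loss. The omitted term is $\gamma(1-\gamma)(d^2+\zeta)$.

Let $W(d)=\sup_{t'}\{2dG_n(t')-P_n(t')\}$, where $t'$ ranges over a full-measure set of types that best respond. The function $W$ is convex and finite on $I$. For each such type $t$, the number $2G_n(t)$ is a subgradient of $W$ at that type's $d$. Since $W$ is differentiable outside a countable set, $G_n=W'/2$ and $P_n=dW'-W$ almost surely. Taking right derivatives defines a pair satisfying (2) on all of $I$. ∎

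### A.2. Large-team accounting

**Proof of Lemma 2.**

*Linear identities.* Average the definition of $e_i$ over workers, and then subtract this average from the definition. This gives

$$A=S[w]-\gamma U,\qquad A_i=A-\frac{\sqrt n}{n-1+\gamma}\{(1-\gamma)(w_i-\bar w)-(e_i-\bar e)\}. \tag{10}$$

Hence $A_1=A-(1-\gamma)w_1/\sqrt n$ up to an error of norm at most $C(1+\|\varepsilon_1\|)/n$. It follows that

$$\big\|\sqrt n\,\mathbb E[A_1\mid d_1,z_1]-\gamma(w_1-u_n)\big\|\le C(1+\|\varepsilon_1\|)/\sqrt n. \tag{11}$$

We also have $\mathbb EU=0$ and $\kappa\|U\|\le\|\varepsilon_1\|$. By symmetry, $S[u_n]$ is the orthogonal projection of $U$ onto sums of functions of the individual pairs $(d_i,z_i)$. Since $1$ and $z$ are orthogonal given $d$,

$$\|U\|^2\ge\|u_n\|^2\ge\|\mathbb E[u_n\mid d]\|^2+\|f_n\|^2/(4\zeta). \tag{12}$$

*The gain.* Because $\mathbb E[B_1e_1]=0$, the quantity $n\,\mathbb E[B_1a_1]$ equals $\gamma^2\mathbb E[BG_n]$ plus a constant. Also,

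$$L-\sum_i\ell_i=(1-\gamma)\sum_i\{2B_i(a_i-D_i)+B_i^2\}.$$

Up to a constant that does not depend on the outcome, $\mathbb EL/\{\gamma^2(1-\gamma)\}$ therefore equals

$$\mathbb Es_n+\|A_1\|^2/\gamma-2\sqrt n\,\mathbb E[w_1A_1]/\gamma+2\,\mathbb E[BG_n].$$

Substitute (11) and $\|A\|^2=1+\zeta-2\gamma\mathbb E[wu_n]+\gamma^2\|U\|^2$. The terms in $\mathbb E[wu_n]$ cancel. What remains is a constant plus

$$\mathbb Es_n+\gamma\|U\|^2+2\,\mathbb E[BG_n],$$

with an error of at most $C(1+\|\varepsilon_1\|^2)/\sqrt n$.

Under silence, $\varepsilon_1=\kappa\sqrt n\,\bar d_{-1}$, $U=S[d]$, and $G_n=0$, so the last display tends to one. Since $\|G_n\|\le C(1+\|\varepsilon_1\|)$, gains bounded below force $\|\varepsilon_1\|$ to be bounded. Part (b) follows.

*One worker cannot move the team's second moments.* Hold each worker's information fixed and consider the best-response map

$$T(a)_i=\mathbb E\big[(1-\gamma)D_i+\gamma\bar a_{-i}\mid\text{$i$'s information}\big].$$

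It is a $\gamma$-contraction in the norm $\max_i\|\cdot\|$. It preserves the set $\{\max_i\|a_i\|_4\le\|D\|_4\}$, which is closed in $L^2$. The actions are its fixed point and so lie in this set. Thus $\|A\|_4$ and $\|U\|_4$ are at most $C\sqrt n$.

Let $Y$ be $U^2$, $UA$, or $A^2$. Then $\|Y\|_1\le C$ and $\|Y\|\le Cn$. Take any function $\chi$ of $d$ with $|\chi|\le1$, and put $\chi_0=\chi-\mathbb E\chi$. By symmetry,

$$\mathbb E[\chi(d_1)(Y-\mathbb EY)]=\mathbb E[\bar\chi_0Y]\le n^{-1/4}\|Y\|_1+2\|Y\|\Pr(|\bar\chi_0|>n^{-1/4})^{1/2}.$$

Hoeffding's inequality bounds the probability by $2e^{-\sqrt n/2}$, uniformly in $\chi$. Hence

$$\big\|\mathbb E[Y\mid d_1]-\mathbb EY\big\|_1\to0\qquad\text{for }Y\in\{U^2,UA,A^2\}. \tag{13}$$

*Parts (a) and (c).* Part (a) follows from (11), (13), and $\|A_1-A\|\to0$. The first inequality in (c) then follows from (12). For the second, use symmetry, the conditional Cauchy–Schwarz inequality, and (13):

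$$\kappa\|U\|^2=\mathbb E[\varepsilon_1U]\le\mathbb E\sqrt{s_n\,\mathbb E[U^2\mid d_1]}=\|U\|\,\mathbb E\sqrt{s_n}+o(1).\qquad∎$$

### A.3. Compactness and convexity

**Lemma 3 (Limits of menus).** *Let $(g_n,P_n)$ be incentive compatible, with $P_n=s_n+f_n+o(1)$ in $L^1$. Suppose $s_n\ge0$ is bounded in $L^1$ and $g_n,f_n$ are bounded in $L^2$. Along a subsequence, $(g_n,P_n)$ converges pointwise to an incentive-compatible pair $(g,P)$, and $(g_n,f_n)$ converges weakly in $L^2$ to $(g,f)$. The function $s=P-f$ satisfies*

$$s\ge0,\qquad \mathbb Es\le\liminf\mathbb Es_n,\qquad \mathbb E\sqrt s\ge\limsup\mathbb E\sqrt{s_n}.$$

**Proof.** Every subinterval of $I$ has positive probability. The monotone functions $g_n$ are therefore uniformly bounded on compact subintervals. The envelope formula and the $L^1$ bound give the same property for $P_n$. Helly's selection theorem and weak compactness yield the limits, and (2) passes to the limit.

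On a compact interval $I'\subset I$, we have $s_n\to s$ weakly in $L^1$. This gives the first two properties. For $\eta>0$,

$$\sqrt{s_n}\le\frac{s_n+s+\eta}{2\sqrt{s+\eta}},\qquad\text{so}\qquad\limsup\mathbb E[\sqrt{s_n};I']\le\mathbb E\sqrt{s+\eta}.$$

The contribution from outside $I'$ is at most $\{\mathbb Es_n\Pr(d\notin I')\}^{1/2}$. Let $I'$ increase to $I$ and let $\eta\downarrow0$. ∎

*The informed program.* Let $s'$ denote $s$ evaluated at an independent copy of $d$. The functional $(\mathbb E\sqrt s)^2=\mathbb E\sqrt{ss'}$ is concave, so the feasible set is convex. A maximizing sequence is bounded, and Lemma 3 gives a maximizer.

The objective is strictly concave in $(g,f)$, so these functions are unique. The function $g$ determines $s+f$ up to a constant, and the optimal value determines that constant.

*The uninformed program.* The right side of (9) equals $\mathbb E\,\phi(s,s',v)$, where $\phi$ is the largest $c$ for which

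$$\begin{pmatrix}v&\kappa s&\kappa s'\\ \kappa s&s&c\\ \kappa s'&c&s'\end{pmatrix}$$

is positive semidefinite. To see this, take the Schur complement of $v$. The semidefinite cone is convex, so $\phi$ is concave. Since $p$ and $v$ are affine in the design, the program is convex. Moreover, $\phi\le\sqrt{ss'}$, so (9) implies (3) and $V^U\le V^*$.

*A strictly feasible design.* Put

$$\psi=\tanh d-\mathbb E[\tanh d\mid\operatorname{sgn}d],\qquad \delta=\|d-m\|^2\in(0,1),\qquad \beta=\mathbb E[(d-m)\psi]>0 .$$

For small $\eta>0$, define

$$g^\circ=m+\eta\psi,\qquad \rho^\circ=\delta-\tfrac32\eta\beta,\qquad s^\circ(d)=s_0+2\eta\int_0^d y\,\operatorname{sech}^2y\,dy. \tag{14}$$

The function $g^\circ$ is strictly increasing. The pair $(g^\circ,s^\circ)$ satisfies (2), because a jump of influence at zero requires no change in price. We have

$$p=\delta-\eta\beta,\qquad \|d-g^\circ\|^2=\delta-2\eta\beta+O(\eta^2)<\rho^\circ .$$

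Choose $s_0$ so that $\mathbb Es^\circ=p-\gamma\rho^\circ=(1-\gamma)\rho^\circ+\eta\beta/2$. As $\eta\to0$, we have $s^\circ\to(1-\gamma)\delta$ and $v-(1-\gamma)s^\circ\to1-\delta$, both uniformly. The right side of (9) equals

$$\mathbb Es^\circ-(1-\gamma)\operatorname{Var}(s^\circ)/v-\operatorname{Var}(\sqrt q)=\mathbb Es^\circ-O(\eta^2).$$

For small $\eta$, therefore, all inequalities in (8) and (9) hold strictly, and the pointwise ones hold with a uniform margin. With $f=0$, the same functions satisfy (3) strictly.

### A.4. Upper bounds in Theorems 1 and 2

Take symmetric equilibria whose gains converge to $\limsup V_n$, which is nonnegative. Apply Lemmas 1–3 to $(G_n,P_n-b_n)$. Pass to a subsequence on which $\|U\|^2\to\rho_\infty$. Note that $\mathbb Eg=0$ by Lemma 2(a).

*Informed assistant.* By Lemma 2(c) and weak lower semicontinuity, the limit design satisfies $\rho\le\rho_\infty$ and $(1-\gamma)\rho_\infty\le(\mathbb E\sqrt s)^2$. It is therefore feasible. By Lemma 2(b), the limiting gain is at most $J\le V^*$.

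Now suppose the gains tend to $V^*$. Every such subsequential limit must be the unique solution, with $\rho_\infty=\rho$ and $\mathbb Es_n\to\mathbb Es^*$. The norms of $d-G_n$ and $f_n$ then converge, which turns weak convergence into strong convergence. Lemma 2(a) gives $s_n\to s^*$ in probability, and Scheffé's lemma gives convergence in $L^1$.

*Uninformed assistant.* Set $\rho=\rho_\infty\ge\|d-g\|^2$. By (10), $\|A\|^2\to v$ and $\mathbb E[UA]\to p-\gamma\rho$.

The worker knows $a_1-(1-\gamma)d_1=\gamma(A_1-\kappa\varepsilon_1)/\sqrt n$, so this variable is conditionally orthogonal to $\varepsilon_1$. Hence

$$\mathbb E[\varepsilon_1A_1\mid d]=\kappa s_n,\qquad \kappa^2s_n\le\mathbb E[A_1^2\mid d].$$

By (13), the last term tends to $v$ in $L^1$. Thus $s_n$ is uniformly integrable, $s_n\to s$ in $L^1$, and $\kappa^2s\le v$. Symmetry gives $\mathbb E[\varepsilon_1A]=\kappa\,\mathbb E[UA]$, so $\mathbb Es=p-\gamma\rho$. This proves (8).

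Put $U^\perp=U-(\mathbb Es/v)A$ and $\rho^\perp=\rho-(\mathbb Es)^2/v$. Consider the matrix of second moments of $(A_1,\varepsilon_1,U^\perp)$ given $d$. By (13), along a further subsequence and almost surely:

- its diagonal tends to $(v,s,\rho^\perp)$;
- its $(A_1,\varepsilon_1)$ entry tends to $\kappa s$;
- its $(A_1,U^\perp)$ entry tends to zero.

Positive semidefiniteness gives $\limsup\mathbb E[\varepsilon_1U^\perp\mid d]\le\sqrt{q\rho^\perp}$. These conditional moments are uniformly integrable, because the diagonal entries are. Fatou's lemma then gives

$$\kappa\rho^\perp=\lim\mathbb E[\varepsilon_1U^\perp]\le\sqrt{\rho^\perp}\,\mathbb E\sqrt q .$$

This is (9). By Lemma 2(b), the limiting gain is $J\le V^U$. ∎

### A.5. Attainment in Theorems 1 and 2

Fix a feasible design for the relevant program. We construct exact equilibria whose gains are arbitrarily close to its value for all large $n$.

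*Step 1: A finite menu.* Mix the design with a small weight on (14). By convexity, the mixture is strictly feasible and has a strictly increasing $g$. Put $P=s+f$.

Allow only the reports $r^1<\dots<r^K$ in $I$, and let each $d$ choose its best pair $(g(r^k),P(r^k))$. The types then divide into intervals $I_1,\dots,I_K$, with cutoffs $c_k\in(r^k,r^{k+1})$ satisfying

$$P(r^{k+1})-P(r^k)=2c_k\{g(r^{k+1})-g(r^k)\}. \tag{15}$$

Let $g^K$ and $P^K$ be the resulting step functions, with $g^K$ recentered to have mean zero. Let $k_i$ be the index of worker $i$'s interval and put $\tilde d=\mathbb E[d\mid k]$.

First refine the grid within a compact interval containing zero, and then expand that interval to $I$. Since $g$ is monotone and $P$ is monotone on each side of zero, dominated convergence gives $g^K\to g$ in $L^2$ and $P^K\to P$ in $L^1$. Also $\tilde d\to d$ in $L^2$.

If $\zeta>0$, put $f^K=\min\{\mathbb E[f\mid k],P^K\}$. This converges to $f$ in $L^2$, because $f\le P$ and the $P^K$ are uniformly bounded below. If $\zeta=0$, put $f^K=0$. In both cases set $s^K=P^K-f^K\ge0$.

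Fix a fine grid and drop the superscript $K$. From now on, compute the design's parameters from $\tilde d$:

- In the informed case, $\rho=\|\tilde d-g\|^2+\|f\|^2/(4\zeta)$.
- In the uninformed case, $p=\mathbb E[\tilde d(\tilde d-g)]$, $\rho=(p-\mathbb Es)/\gamma$, and $v=\|\tilde d\|^2-2\gamma p+\gamma^2\rho$.

By continuity, the strict inequalities still hold with $\tilde d$ in place of $d$. The value has changed arbitrarily little.

*Step 2: Forecasts.* Workers report their intervals. Let $\xi_0,\xi_1,\dots,\xi_n$ be independent standard normal variables drawn by the assistant. A subscript $i$ on a step function means evaluation at worker $i$'s report.

In the informed case, put

$$\hat U=S\Big[\tilde d-g+\frac{fz}{2\zeta}\Big],\qquad \hat A=S[\tilde d+z]-\gamma\hat U,\qquad \hat\varepsilon_i=\kappa\omega_i\hat U+\sigma_i\xi_i,$$

where $\omega=\sqrt s/\mathbb E\sqrt s$ and $\sigma^2=s-\kappa^2\omega^2\rho$.

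In the uninformed case, put

$$\hat U=S[\tilde d-g]+\sqrt{\rho-\|\tilde d-g\|^2}\;\xi_0,\qquad \hat A=S[\tilde d]-\gamma\hat U,$$

$$\hat\varepsilon_i=\frac{\kappa s_i}{v}\hat A+\kappa\omega_i\Big(\hat U-\frac{\mathbb Es}{v}\hat A\Big)+\sigma_i\xi_i,$$

where $\omega=\sqrt q/\mathbb E\sqrt q$ and $\sigma^2=q-\kappa^2\omega^2\{\rho-(\mathbb Es)^2/v\}$. Here $\|\hat A\|^2=v$ and $\mathbb E[\hat U\hat A]=\mathbb Es$, and $\sigma>0$ because (9) is strict.

In both cases these variables are bounded in $L^4$, and

$$\|\hat U\|^2=\rho,\qquad \|\bar{\hat\varepsilon}-\kappa\hat U\|\to0,\qquad \mathbb E[\hat\varepsilon_i^2\mid k_i]\to s_i .$$

The assistant privately sends worker $i$ the forecast

$$\hat y_i=\theta+(1-\gamma)z_i+\gamma Y_i/\sqrt n,\qquad Y_i=\hat A-\kappa\hat\varepsilon_i .$$

In the informed case this is (5).

*Step 3: The errors are almost unpredictable.* We claim that $\|\mathbb E[\hat\varepsilon_i\mid\hat y_i,k_i]\|\to0$. Given the $L^4$ bound, it suffices to prove convergence in $L^1$.

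In the informed case, let $\varphi$ be the density of $\theta$. Put $\varepsilon^\circ=\hat\varepsilon_i-\mathbb E[\hat\varepsilon_i\mid k_i,z_i]$; the subtracted term has norm $O(n^{-1/2})$. The state $\theta$ is independent of $(\varepsilon^\circ,Y_i,k_i,z_i)$, so

$$\begin{aligned}\mathbb E\big|\mathbb E[\varepsilon^\circ\mid\hat y_i,k_i,z_i]\big|
&=\mathbb E\int\Big|\mathbb E\big[\varepsilon^\circ\{\varphi(y-\gamma Y_i/\sqrt n)-\varphi(y)\}\,\big|\,k_i,z_i\big]\Big|\,dy\\
&\le\mathbb E\Big[|\varepsilon^\circ|\int\big|\varphi(y-\gamma Y_i/\sqrt n)-\varphi(y)\big|\,dy\Big].\end{aligned}$$

The inner integral is at most two. It tends to zero in probability, because translation is continuous in $L^1(\mathbb R)$. This proves the claim.

In the uninformed case, condition on $k_i$. By the central limit theorem, $(\hat A,\hat U,\xi_i)$ has a centered normal limit. In that limit $\mathbb E[\hat\varepsilon_i\hat A]=\kappa s_i$ and $\mathbb E\hat\varepsilon_i^2=s_i$. Hence $\hat\varepsilon_i$ is uncorrelated with $Y_i$, and so independent of it.

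Write $Y_i=Y_i^0-\kappa\sigma_i\xi_i$, and let $\varphi_i$ be the density of $\kappa\sigma_i\xi_i$. Then

$$\kappa\,\mathbb E\big|\mathbb E[\hat\varepsilon_i\mid Y_i]\big|=\int\big|\mathbb E[(\hat A-y)\varphi_i(y-Y_i^0)]\big|\,dy .$$

The integrand converges pointwise to its value in the normal limit, which is zero. It is uniformly bounded on compact sets. The region $|y|>M$ contributes at most $\kappa\,\mathbb E[|\hat\varepsilon_i|;|Y_i|>M]$, which is uniformly small for large $M$. The claim follows.

*Step 4: Exact best responses.* Let $\hat a_i=(1-\gamma)d_i+\hat y_i$ and $N=S[d-\tilde d]$. Averaging gives

$$\sqrt n(\bar{\hat a}_{-i}-\theta)=\hat A+(1-\gamma)N+o(1)\quad\text{in }L^2 .$$

The scaled forecast error of this profile is therefore $\hat\varepsilon_i+\kappa N+o(1)$. Worker $i$'s expectation of $N$ is $(d_i-\tilde d_i)/\sqrt n$. Together with Step 3, this gives $\|T(\hat a)_i-\hat a_i\|=o(n^{-1/2})$.

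Since $T$ is a $\gamma$-contraction, its fixed point $a$ satisfies $\|a_i-\hat a_i\|=o(n^{-1/2})$. The map $T$ preserves symmetric profiles of the form $(1-\gamma)d_i+y(\hat y_i,k_i)$. The fixed point thus has this form, and $(G_n,P_n)$ depends only on the reported interval.

For these exact best responses, $\varepsilon_i=\hat\varepsilon_i+\kappa N+o(1)$ and $U=\hat U+N+o(1)$ in $L^2$. It follows that

$$u_n\to d-g+\frac{fz}{2\zeta},\qquad s_n\to s+\kappa^2\|d-\tilde d\|^2,\qquad \|U\|^2\to\rho+\|d-\tilde d\|^2 .$$

By Lemma 2, $G_n\to g$ on each interval, and the differences of $P_n$ across intervals converge to those of $P$. The gain converges to

$$1-\mathbb Es-\gamma\rho-2\,\mathbb E[Bg]-\|d-\tilde d\|^2,$$

which is arbitrarily close to the original value.

*Step 5: Exact reporting incentives.* If $K=1$ there is nothing to check. Otherwise, for $l=1,\dots,K$, raise $s$ by a small $\eta>0$ on $I_l$. In the uninformed case, adjust $\rho$ and $v$ as in Step 1. The strict inequalities persist. Steps 2–4 did not use (15), so they apply to each perturbed design.

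For design $l$, consider the vector in $\mathbb R^{K-1}$ with coordinates

$$P_n(k+1)-P_n(k)-2c_k\{G_n(k+1)-G_n(k)\}.$$

By (15), its $k$th coordinate tends to $\eta(\mathbf 1\{l=k+1\}-\mathbf 1\{l=k\})$. These $K$ limit vectors span $\mathbb R^{K-1}$ and sum to zero, so the origin is interior to their convex hull. For large $n$, some convex combination of the actual vectors is therefore exactly zero.

Let the assistant draw $l$ with these probabilities after receiving the reports, announce it, and run design $l$. Influence and price are averaged over $l$. Each cutoff type $c_k$ is now exactly indifferent between reports $k$ and $k+1$. For large $n$, influence is also strictly increasing in $k$.

By Lemma 1 and single crossing, every type prefers to report its own interval, even when it can adjust its action after a lie. This is an exact equilibrium. Its gain is an average of the $K$ gains, so letting $\eta\downarrow0$ completes the proofs of Theorems 1 and 2. ∎

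### A.6. Open communication

**Proof of Proposition 1.** Let $\mathcal H$ be the transcript, including the assignment of roles. Each message depends only on the earlier transcript and its sender's private information. By induction, the private information of the assistant and of the individual workers remains independent given $\mathcal H$.

Hence $a_i-(1-\gamma)d_i$ is a function of $\mathcal H$. With $\hat d_j=\mathbb E[d_j\mid\mathcal H]$, this gives

$$U=\frac{\sqrt n}{\gamma}\big(\theta-\mathbb E[\theta\mid\mathcal H]\big)+\frac1{\sqrt n}\sum_j(d_j-\hat d_j),\qquad \|\varepsilon_1-\kappa U\|\to0 .$$

Take a sequence of forums with gains bounded below. By (13), $s_n=(1-\gamma)\|U\|^2+o(1)$ in $L^1$. The limiting price in Lemma 3 is thus constant. Condition (2) forces $g$ to be constant on each side of zero, so $g=\lambda m$ for some $\lambda\ge0$.

Conditional independence gives $u_n=d_1-\mathbb E[\hat d_1\mid d_1]$ and $\|U\|^2\ge1-\|\hat d_1\|^2$. Thus $G_n=\mathbb E[\hat d_1\mid d_1]+o(1)$, and

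$$\|G_n\|^2\le\|\hat d_1\|^2+o(1)=\mathbb E[dG_n]+o(1).$$

In the limit this yields $\lambda\le1$. By Lemma 2(b), the limiting gain is at most

$$\mathbb E[(d-2B)g]=\lambda\,\mathbb E[(X-B)m]\le V^F .$$

For attainment, silence has gain zero. Alternatively, disclose $\theta$ and let each worker announce whether $d_i>c$. Solving the best responses shows that $\hat d_i$ enters $\bar a_{-i}$ with coefficient $\lambda_n=\gamma/(n-1+\gamma)$. By (1), the worker chooses an announcement to minimize $(d_i-\lambda_n\hat d_i)^2$. The cutoff is an equilibrium if

$$c=\tfrac12\lambda_n\{\mathbb E[d\mid d\le c]+\mathbb E[d\mid d>c]\}.$$

For large $n$, the intermediate value theorem gives solutions tending to zero. Then $G_n\to m$ and $\|U\|^2\to1-\|m\|^2$, so the gain tends to $\mathbb E[(X-B)m]$. ∎

### A.7. Strict gains from mediation

**Proof of Proposition 2.** Suppose $x$ is strictly increasing. By (6), a design with value $\|x\|^2$ would have $g=x$ and constant $s$, which violates (2). Since the maximum is attained, $V^*<\|x\|^2$. When $B=0$ we have $x=d$, so $V^*<1$.

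For the rest of (a), design (14) has value $\mathbb E[dg^\circ]=\|m\|^2+\eta\beta>V^F$. Section A.3 shows that $V^U\le V^*$.

For (b), put $g_0=\mathbb E[X\mid\operatorname{sgn}d]$. Since $\mathbb E[(X-B)m]=\|g_0\|^2-\|g_0-m\|^2$, we have $V^F\le\|g_0\|^2$.

Take $g=g_0+\eta\psi$, and take $s$ as in (14), with $s_0$ chosen so that (3) binds. This is feasible for small $\eta$, because $g_0$ jumps upward at zero and $\|d-g_0\|>0$. Moreover, $\operatorname{Var}(\sqrt s)=O(\eta^2)$. Equality in (6) gives

$$J=\|g_0\|^2+2\eta\,\mathbb E[x\psi]+O(\eta^2).$$

Since $x$ and $\psi$ are strictly increasing on each side of zero, and $\psi$ has mean zero on each side, $\mathbb E[x\psi]>0$. Hence $V^*>V^F$.

For (c), the design $g=x$, $s=(1-\gamma)\|d-x\|^2$ is feasible and attains $\|x\|^2$, the upper bound implied by (6). ∎

### A.8. Sharp guarantees

**Proof of Theorem 3.** Let $Y$ have density proportional to $(1+|y|)^{-3}$ on $(-M,M)$. Put $\nu=\|Y\|$ and $d=Y/\nu$. As $M\to\infty$, we have $\nu\to\infty$ while $\mathbb E|Y|$ stays bounded, so $\mathbb E|d|\to0$.

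*Part (a).* Consider any uninformed design for this distribution. From (8) and $0\le p\le1$, we obtain $\rho\le1/\gamma$ and $v\le2$. Hence $\|g\|\le C$ and $0\le s\le2/(1-\gamma)$.

The events $d>1/\nu$ and $d<-1/\nu$ have probabilities bounded away from zero. Monotonicity therefore gives $|g(\pm1/\nu)|\le C$. Applying (2) to the types $\pm1/\nu$ then gives $|g|\le C\nu$ everywhere. Consequently,

$$\mathbb E[dg]\le\frac{\|g\|}{\nu}\,\big\|Y\mathbf 1\{|Y|\le\nu\}\big\|+C\,\mathbb E[|Y|;|Y|>\nu]=O\Big(\frac{\sqrt{\log\nu}}{\nu}\Big).$$

Thus $V^U\to0$, and $0\le V^F\le V^U$.

*Part (b).* For any distribution, take $g=d/2$ and $s=(1-\gamma)/4+d^2/2$. This design satisfies (2). It has $\rho=1/4$, so it satisfies (3) as well. Its value is $1/4$.

For tightness, use the distribution above. The unique optimal $g$ is odd, by symmetry. Since $0\le J\le1-\rho$, it satisfies $\|g\|\le2$. Write $s=s(0)+\tilde s$. The envelope formula gives $0\le\tilde s\le2|d||g|$, so

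$$\mathbb E\sqrt{\tilde s}\le(2\,\mathbb E|d|\;\mathbb E|g|)^{1/2}\to0 .$$

Constraint (3) therefore forces $s(0)\ge(1-\gamma)\rho-o(1)$. Using (7),

$$V^*\le1-\rho-2\,\mathbb E[(d-h)g]+o(1)=2\,\mathbb E[hg]-\|g\|^2+o(1)\le\|h\|^2+o(1).$$

For this distribution $|h(y)|\le(|y|+1/\nu)/2$. Hence $\limsup V^*\le1/4$.

*Part (c).* The design $g=d$, $f=d^2-1$, $s=(1-\gamma)\rho$ is feasible. It has $1-J=\rho=\operatorname{Var}(d^2)/(4\zeta)$, which proves the inequality.

At the optimum, (3) gives $1-V^*=\mathbb Es+\gamma\rho\ge\rho$. As $\zeta\to\infty$, it follows that $\mathbb Es\to0$, $g\to d$ in $L^2$, and $f$ stays bounded in $L^2$. By Lemma 3, every subsequential weak limit of $f$ forms an incentive-compatible pair with $g=d$. That limit must equal $d^2$ plus a constant. Therefore

$$\liminf_{\zeta\to\infty}\zeta(1-V^*)\ge\liminf_{\zeta\to\infty}\frac{\|f\|^2}{4}\ge\frac{\operatorname{Var}(d^2)}4 .\qquad∎$$
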